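\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[Kadziela's approximation theorem]{Kadziela's approximation theorem
for hyperelliptic Mumford curves: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadziela's approximation theorem describes the theta function that sends the
fixed points of a $p$-adic Whittaker group to the branch points of the
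associated hyperelliptic curve. Kaya, Masdeu, M\"uller and van der Put state an
extension of it to weak Kadziela position. We give a short proof in which the
estimates for long words are replaced by counting nested discs. The statement
needs two corrections: as printed it fails in genus~3, and its clause on
rounding fails already in genus~2. The corrected theorem covers weak position in
genus~2, strong position in every genus, and suitable generators of every
Whittaker group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mumford~\cite{Mu72} extended Tate's uniformization of elliptic curves to all
$p$-adic curves with split degenerate reduction. For a hyperelliptic curve of
genus $g$, van der Put~\cite{vdP79} showed that the uniformizing group, called a
Whittaker group, has index~2 in a free product $\Gamma$ of $g+1$ groups of
order~2. A theta function $F$, given by a product over $\Gamma$, maps the set
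$\T$ of fixed points of the generating involutions onto the branch locus. To
recover $\T$ from an equation of the curve, one needs the first digits of $F$ on
$\T$ and a bound for the error made in truncating the product. Both are the
subject of the approximation theorem \cite[Theorem~5.1]{KMMP} of Kaya, Masdeu,
M\"uller and van der Put.

This note has two aims:
\begin{enumerate}
\item to prove the approximation theorem by a short, self-contained argument;
\item to repair its hypotheses.
\end{enumerate}

\subsection{Previous work}
Kadziela~\cite[Theorem~6.10]{Kad07} treated what is now called strong Kadziela
position; we quote his thesis as it is reported in~\cite{KMMP}. The proof for
weak position in~\cite{KMMP} imports the estimates of Chapter~6 of the thesis,
notably a bound for each factor of $F$ by a product of ratios of radii to
distances.

Nested discs are a classical tool for Schottky groups \cite[Chapter~I]{GP80}.
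Morrison and Ren~\cite{MR15} and Masdeu and Xarles~\cite{MX26} obtain error
bounds for theta products from the discs of a good fundamental domain.
Yelton~\cite{Yel23} introduced foldings of $\T$. He showed that a set in good
position can be folded into an optimal one, and that optimal sets are in good
position. In~\cite{Yel24} he approximates the theta function of an optimal set
using the Berkovich line, and shows that the positions of fixed points and branch
points can differ without optimality. Van der Put and Top~\cite{vdPT26} work with
a related class of restricted sets, and approximate $F$ by short words in
genus~2 and~3. Our fold-free condition is modelled on Yelton's optimality, and
the idea of folding used in \S\ref{S:fold} and Example~\ref{E:g3} is his.

\subsection{The approximation theorem}
As printed, \cite[Theorem~5.1]{KMMP} is false, so we cannot prove it verbatim. We
prove all of its conclusions in Theorem~\ref{T:main}, subject to two
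restrictions.

First, $\T$ must be \emph{fold-free}. Under the hypotheses of~\cite{KMMP} this is
automatic in genus~2, and in strong position for every genus. In general it
excludes one explicit congruence for each of certain triples of pairs
(Lemma~\ref{L:compare}). Without it, both the formula modulo $\pi^2$ and the
truncation bound can fail (Example~\ref{E:g3}). We do not claim that the
condition is necessary. It excludes no curve, since it can always be arranged by
changing generators (Proposition~\ref{P:fold}).

Second, when the argument of $F$ is rounded modulo $\pi^t$, the representative
must avoid certain discs that contain poles of $F$. Otherwise the asserted value
can be infinite (Example~\ref{E:g2}). This restriction is automatic once the
precision distinguishes the points of $\T$.

The simplification lies in Proposition~\ref{P:nested}. A word of length $n$ moves
$\T$ into the last of $n-1$ strictly nested discs. The valuation is discrete, so
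the corresponding factor of $F$ is $1$ modulo $\pi^{n-1}$, and no radius has to be
computed. What remains is to evaluate the words of length at most one, as
in~\cite{Kad07,KMMP}. The rounding clause, which the proof in~\cite{KMMP} does
not discuss, is proved separately in \S\ref{S:round}.

\subsection{Notation}
Let $p$ be odd and let $K/\Q_p$ be finite, with ring of integers $\OO$, maximal
ideal $\m=\pi\OO$ and valuation $v$, where $v(\pi)=1$. We abbreviate $\BP^1(K)$
to $\BP^1$, and write $x\approx y$ for $x\in(1+\m)y$. A \emph{disc} is an image of
$\OO$ under $\PGL_2(K)$. The complement of a disc is a disc. A disc that omits
$\infty$ has the form $c+\pi^e\OO$, and its \emph{radius} is $|\pi|^e$.

\section{Positions in $\BP^1$}

Let $g\ge2$ and let $\T=\{a_0,b_0,\dots,a_g,b_g\}\subset\BP^1$ have $2g+2$
elements. Let $s_i$ be the involution fixing $a_i$ and $b_i$, and put
$\Gamma=\langle s_0,\dots,s_g\rangle$. The set $\T$ is in \emph{good position} if
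$\Gamma$ is discontinuous and is the free product of the $\langle s_i\rangle$.

We call $\T$ \emph{normalized} if $a_0=0$, $a_g=1$, $b_g=\infty$ and
$|b_0|<|x|<1$ for $x\in\{a_1,b_1,\dots,a_{g-1},b_{g-1}\}$. Then $s_gx=2-x$, and for
$i<g$
\begin{equation}\label{eq:s}
 s_ix=c_i+\frac{r_i^2}{x-c_i},\qquad c_i=\frac{a_i+b_i}2,\quad
 r_i=\frac{a_i-b_i}2 .
\end{equation}
A normalized set is in \emph{Kadziela position} if
$|a_1|\le|b_1|\le\dots\le|b_{g-1}|$. For distinct $i,j<g$ put
$d_{ij}=|r_i|/|c_i-c_j|$. A Kadziela position is \emph{strong} if all $d_{ij}<1$.
It is \emph{weak} if all $d_{ij}\le1$ and all $d_{ij}d_{ji}<1$.

\subsection{Fold-free position}
Choose a coordinate $u_i$ on $\BP^1$ with $u_i(a_i)=0$ and $u_i(b_i)=\infty$, so
that $u_i(s_ix)=-u_i(x)$. For $x,y\notin\{a_i,b_i\}$, write $x\sim_iy$ if
$u_i(x)\approx u_i(y)$. The equivalence classes are discs, which we call
\emph{$i$-classes}. The involution $s_i$ permutes them, and fixes none because $p$
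is odd. Let $X_i$ be the union of the $i$-classes that meet $\T$, and put
\[
 Y_i=s_iX_i,\qquad Y=Y_0\cup\dots\cup Y_g .
\]

\begin{defn}
The set $\T$ is \emph{fold-free} if, for every $i$,
\begin{itemize}
\item[(F1)] for each $j\ne i$, the points $a_j,b_j$ lie in one $i$-class, denoted
 $D_{ij}$;
\item[(F2)] $X_i\cap Y_i=\varnothing$.
\end{itemize}
\end{defn}

Condition (F2) implies $Y\cap\T=\varnothing$. If $\T$ is normalized, then
$X_g=\m$, and for $i<g$
\begin{equation}\label{eq:Dig}
 D_{ig}=\{x:|x-c_i|>|r_i|\}\cup\{\infty\},\qquad
 s_iD_{ig}=\{x:|x-c_i|<|r_i|\}.
\end{equation}

\subsection{Comparison with the Kadziela positions}
The first lemma is well known; compare \cite[Chapter~IX, \S2.5]{GP80}.

\begin{lemma}\label{L:F1}
Good position implies \textup{(F1)}.
\end{lemma}

\begin{proof}
Put $\alpha=u_i(a_j)$ and $\beta=u_i(b_j)$. In the coordinate $u_i$, the element
$s_is_j$ is represented by
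\[
 M=\frac1{\alpha-\beta}
 \begin{pmatrix}\alpha+\beta&-2\alpha\beta\\-2&\alpha+\beta\end{pmatrix},
 \qquad\det M=1 .
\]
If $\alpha\not\approx\beta$, the trace is integral, so all powers of $M$ lie in the
compact set $\OO+\OO M$. As $s_is_j$ has infinite order, this contradicts
discontinuity.
\end{proof}

\begin{lemma}\label{L:compare}\hfill
\begin{enumerate}
\item A set in strong Kadziela position is fold-free, and each $X_i$ is a single
 class.
\item A set in good position and in weak Kadziela position is fold-free unless
 there are distinct $i,j,k<g$ with $d_{ij}=d_{ik}=1$ and $s_ia_j\sim_ia_k$. In
 particular, it is fold-free if $g=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X_g=\m$ is a single class, we need only consider $i<g$. Let $j<g$ with
$j\ne i$. In case (1), both $a_j$ and $b_j$ have distance $|c_j-c_i|>|r_i|$ from
$c_i$, so $X_i=D_{ig}$.

In case (2), Lemma~\ref{L:F1} gives (F1). If $d_{ij}<1$, then $c_j$, and hence one
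of $a_j,b_j$, lies in $D_{ig}$, so $D_{ij}=D_{ig}$. If $d_{ij}=1$, then $d_{ji}<1$
gives $|a_j-c_i|=|r_i|$, so $D_{ij}$ is neither $D_{ig}$ nor $s_iD_{ig}$. Thus
$s_iD_{ij}=D_{ik}$ can occur only as stated.
\end{proof}

\section{Approximations}

Let $\ell(\gamma)$ be the length of $\gamma\in\Gamma$ as a reduced word in the
$s_i$, and put
\[
 f_\gamma(z)=\frac{z-\gamma0}{z-\gamma1},\qquad
 F=\prod_{\gamma\in\Gamma}f_\gamma,\qquad
 L_n=\prod_{\ell(\gamma)=n}f_\gamma,\qquad P_N=L_0L_1\cdots L_N .
\]

\begin{thm}\label{T:main}
Let $\T$ be normalized and fold-free, and let $z\in\T\setminus\{0,1,\infty\}$. Put
$\kappa=4$ if $z=b_0$ and $\kappa=2$ otherwise.
\begin{enumerate}
\item The set $\T$ is in good position, $F=\prod_{n\ge0}L_n$, and $F(0)=0$,
 $F(1)=\infty$, $F(\infty)=1$.
\item We have
 \begin{equation}\label{eq:lead}
  F(z)\approx-\kappa z\prod_{i=1}^{g-1}\Bigl(1+\frac{r_i^2}{c_i(z-c_i)}\Bigr),
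 \end{equation}
 and each factor lies in $\OO$. Moreover $F(z)\equiv0\bmod\pi$, and modulo $\pi^2$
 \begin{equation}\label{eq:pi2}
  F(z)\equiv\begin{cases}
  -4b_0\displaystyle\prod_{i=1}^{g-1}
    \Bigl(1-\Bigl(\frac{a_i-b_i}{a_i+b_i}\Bigr)^2\Bigr)&\text{if }z=b_0,\\[3ex]
  -2z\displaystyle\prod_{i=1}^{g-1}
    \Bigl(1+\frac{(a_i-b_i)^2}{(a_i+b_i)(2z-a_i-b_i)}\Bigr)&\text{otherwise.}
  \end{cases}
 \end{equation}
\item If $t\ge2$ and $N\ge t-1$, then $F(z)\equiv P_N(z)\bmod\pi^t$.
\item Let $t\ge1$. Let $\T'$ be normalized and fold-free, with $a_i'\equiv a_i$ and
 $b_i'\equiv b_i\bmod\pi^t$ for $i<g$, and mark the objects attached to $\T'$ with
 a prime. If $z'\equiv z\bmod\pi^t$ and $z'\notin Y'$, then
 $P_N(z)\equiv P'_N(z')\bmod\pi^t$ for all $N$.
\end{enumerate}
\end{thm}

\begin{rk}
In \cite[Theorem~5.1]{KMMP}, the set $\T$ is in weak Kadziela position. The standing
assumptions there are that $\T$ is in good position and that $F(\T)$ is in
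Kadziela position. The conclusions are the identities in (1), the congruences
in (2), and
\[
 F(z)\equiv P_t(z)\equiv P_t(z\bmod\pi^t)\pmod{\pi^t}\qquad(t\ge3).
\]
Part (4) covers both readings of the last expression. To round only $z$, take
$\T'=\T$. To round the generators too, take $z'\in\T'$.
\end{rk}

\subsection{Nested discs}

\begin{prop}\label{P:nested}
Let $\T$ be normalized and fold-free, and let $\gamma=s_{i_1}\cdots s_{i_n}$ be a
reduced word with $n\ge2$. Then $\gamma\T$ lies in the disc
$\Delta_1=s_{i_1}D_{i_1i_2}\subset Y_{i_1}$, and
\[
 f_\gamma(z)\equiv1\bmod\pi^{n-1}\qquad\text{for all }z\in\BP^1\setminus\Delta_1 .
\]
\end{prop}

\begin{proof}
For $i\ne j$ we have $D_{ij}\cup D_{ji}=\BP^1$. Indeed, take a coordinate in which
$(a_i,b_i,a_j)=(0,\infty,1)$. Then $b_j\in D_{ij}=1+\m$, so every finite
$x\notin D_{ij}$ satisfies $x-a_j\approx x-b_j$, that is, $x\sim_j\infty$.

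By (F2), the set $Y_j\cup\{a_j,b_j\}$ misses $D_{ji}$, and therefore
\begin{equation}\label{eq:pingpong}
 Y_j\cup\{a_j,b_j\}\subset D_{ij}.
\end{equation}
In particular $s_j\T\subset D_{ij}$, and $s_jD_{jk}\subsetneq D_{ij}$ for all
$k\ne j$. So the discs $\Delta_m=s_{i_1}\cdots s_{i_m}D_{i_mi_{m+1}}$ satisfy
\[
 Y_{i_1}\supset\Delta_1\supsetneq\Delta_2\supsetneq\dots\supsetneq\Delta_{n-1}
 \supset\gamma\T .
\]
None of them contains $\infty$, so each proper inclusion multiplies the radius by at
most $|\pi|$. If $\rho$ is the radius of $\Delta_1$, we obtain
$|\gamma1-\gamma0|\le|\pi|^{n-2}\rho$. For finite $z\notin\Delta_1$ we also have
$\rho\le|\pi|\,|z-\gamma1|$. Now use
$f_\gamma(z)-1=(\gamma1-\gamma0)/(z-\gamma1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)--(3)]
(1) Every reduced word of length at least~2 maps $\T$ into the compact set $Y$,
which misses $\T$. Hence $\Gamma$ is the free product of the $\langle s_i\rangle$
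and is discrete. Over a local field, discrete subgroups of $\PGL_2$ are
discontinuous \cite[Chapter~I, \S1]{GP80}. It also follows that the points of $\T$
lie in distinct orbits, and that $\Gamma1$ accumulates at no point of $\Gamma\T$.

Since $\gamma1-\gamma0\to0$, the factors $f_\gamma$ tend to $1$ wherever $\Gamma1$
does not accumulate, in particular at ordinary points and on $\Gamma\T$. So the
product converges in any order, and we may group it by length. The factor
$L_0(x)=x/(x-1)$ has a zero at $0$ and a pole at $1$. No other factor cancels
them, and every factor equals $1$ at $\infty$, because $0,1,\infty$ lie in distinct
orbits.

(2) Proposition~\ref{P:nested} gives $F(z)\approx L_0(z)L_1(z)$. Since
$s_01=b_0/(2-b_0)\approx b_0/2$, we have
\[
 L_0(z)\approx-z,\qquad f_{s_g}(z)=\frac{z-2}{z-1}\approx2,\qquad
 f_{s_0}(z)=\frac z{z-s_01}\approx\frac\kappa2 .
\]
Let $0<i<g$. The disc $s_iD_{ig}$ in \eqref{eq:Dig} contains $s_i1$, but neither $0$
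nor $z$. Hence $|c_i|\ge|r_i|$ and $|z-c_i|\ge|r_i|$, and
\[
 f_{s_i}(z)\approx\frac{z-s_i0}{z-c_i}=1+\frac{r_i^2}{c_i(z-c_i)}\in\OO .
\]
This proves \eqref{eq:lead}. For $z=b_0$ the last expression is congruent to
$1-r_i^2/c_i^2$ modulo $\pi$, because $|b_0|<|a_i|\le|c_i|$. As $z\in\m$, the stated
congruences follow.

(3) For $N\ge1$, Proposition~\ref{P:nested} gives $P_N(z)\in(1+\pi^N\OO)F(z)$, and
$F(z)\in\m$.
\end{proof}

Kadziela's sharper bound in strong position comes from one more disc.

\begin{cor}[Kadziela]\label{C:strong}
Let $\T$ be in strong Kadziela position and let $z\in\T\setminus\{0,1,\infty\}$. Then
$F(z)\approx-\kappa z$, and $F(z)\equiv P_{t-2}(z)\bmod\pi^t$ for $t\ge3$.
\end{cor}

\begin{proof}
By Lemma~\ref{L:compare}(1) we have $0\in D_{ig}$ for $0<i<g$. So $|c_i|>|r_i|$, and
\eqref{eq:lead} gives the first claim. Next, the disc $E=\BP^1\setminus D_{ji}$
satisfies $s_j\T\subset E\subsetneq D_{ij}$, since any third pair lies in
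$D_{ij}\cap D_{ji}$. Taking $(i,j)=(i_{n-1},i_n)$ lengthens the chain in
Proposition~\ref{P:nested} by one. Thus $L_n(z)\equiv1\bmod\pi^n$ for $n\ge2$.
\end{proof}

\subsection{Rounding}\label{S:round}
We keep $\T$ normalized and fold-free. For $z\in\m\setminus Y$ put
\[
 e_\gamma=f_\gamma(z)-1=\frac{\gamma1-\gamma0}{z-\gamma1},\qquad Q_\gamma=ze_\gamma .
\]
These are finite, since $\Gamma1\subset Y\cup\{1\}$. By Proposition~\ref{P:nested}
and \eqref{eq:pingpong},
\begin{equation}\label{eq:X}
 \delta\T\subset X_i\cup\{a_i,b_i\}\qquad
 \text{if the reduced word $\delta$ does not begin with $s_i$.}
\end{equation}

\begin{lemma}\label{L:size}
Let $\gamma=s_i\delta$ be reduced. Then $|e_\gamma|\le|e_\delta|\le1$ and
$|Q_\gamma|\le|z-\gamma1|$. If $i<g$, then also $|Q_\gamma|\le|r_i|\le|w-c_i|$ for
$w\in\{\delta0,\delta1\}$.
\end{lemma}

\begin{proof}
Let $w\in\{\delta0,\delta1\}$. Put $\lambda(w)=|r_i|/|w-c_i|$ if $i<g$, and
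$\lambda(w)=1$ if $i=g$. By \eqref{eq:X} and \eqref{eq:Dig}, $\lambda(w)\le1$. We
claim that
\begin{equation}\label{eq:step}
 |\gamma1-\gamma0|=\lambda(\delta0)\lambda(\delta1)\,|\delta1-\delta0|,\qquad
 |z-s_iw|\ge\lambda(w)\,|z-w| .
\end{equation}
The equality follows from the formulas for $s_i$. For $i=g$ the inequality holds
because $w\in\m\cup\{1\}$. For $i<g$, put $A=(z-a_i)(w-b_i)$ and
$B=(z-b_i)(w-a_i)$. Then
\[
 A+B=2(z-s_iw)(w-c_i),\qquad A-B=2r_i(z-w).
\]
If $|A+B|<|A-B|$, then $A\approx-B\ne0$. This says that $z\sim_is_iw$, so
$z\in Y_i$ by \eqref{eq:X}, a contradiction.

By \eqref{eq:step} and induction from the empty word,
$|e_\gamma|\le|e_\delta|\le1$ and
\begin{equation}\label{eq:omega}
 |z|\,|\gamma1-\gamma0|\le|z-\gamma0|\,|z-\gamma1| .
\end{equation}
Hence $|Q_\gamma|\le|z-\gamma0|\le|z-\gamma1|$.

It remains to show $|Q_\gamma|\le|r_i|$ when $i<g$ and $|z-\gamma1|>|r_i|$. The
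points $b_i,\gamma0,\gamma1$ lie within $|r_i|$ of $c_i$, so $|z-b_i|=|z-\gamma1|$.
Also, \eqref{eq:omega} with $b_i$ in place of $z$ gives
$|b_i|\,|\gamma1-\gamma0|\le|r_i|^2$. So both terms of
$Q_\gamma=b_ie_\gamma+(z-b_i)e_\gamma$ have absolute value at most $|r_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(4)]
All congruences are modulo $\pi^t$. We use the following observation. Let
$y=\prod y_k^{m_k}$ and $y'=\prod(y_k')^{m_k}$ with integer exponents, and suppose
that $y_k\equiv y_k'$, $|y|\le|y_k|$ and $|y'|\le|y_k'|$ for all $k$. Then
$y\equiv y'$. This is clear if $y,y'\in\pi^t\OO$. If, say, $|y|>|\pi|^t$, then every
$y_k'/y_k$ lies in the multiplicative group $1+(\pi^t/y)\OO$, and so does $y'/y$.

We show by induction on the length that $\gamma0$, $\gamma1$ and $Q_\gamma$ are
congruent to their primed versions. This is clear for the empty word. Let
$\gamma=s_i\delta$ be reduced and let $x\in\{0,1\}$. For $i<g$, Lemma~\ref{L:size}
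allows us to apply the observation successively to
\[
 \gamma x-c_i=\frac{r_i^2}{\delta x-c_i}\qquad\text{and}\qquad
 -Q_\gamma=\frac{Q_\delta\,r_i^2\,(z-\delta1)}
 {(\delta0-c_i)(\delta1-c_i)(z-\gamma1)} .
\]
For $i=g$, use $\gamma x=2-\delta x$ and $-Q_\gamma=Q_\delta(z-\delta1)/(z-\gamma1)$.

All $f_\gamma(z)$ and $f'_\gamma(z')$ are integral, so we obtain
$zf_\gamma(z)\equiv z'f'_\gamma(z')\equiv zf'_\gamma(z')$. We may therefore replace
the factors $f_\gamma(z)$ in
\[
 P_N(z)=\frac z{z-1}\prod_{1\le\ell(\gamma)\le N}f_\gamma(z)
\]
by $f'_\gamma(z')$ one at a time, and finally replace $z/(z-1)$ by $z'/(z'-1)$.
\end{proof}

\begin{rk}
Suppose that $t>v(x-y)$ for all distinct finite $x,y\in\T$. Then the congruences in
(4) imply its other hypotheses, provided that $0,1,\infty$ are kept. Indeed,
$x'-y'\approx x-y$, so $\T'$ is normalized and fold-free. The disc $U=z+\pi^t\OO$
contains exactly one point of $\T'$. If $s_i'$ does not fix this point, then
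$U\subset X_i'$. If it does, then $s_i'U=U$. In that case a class $s_i'D'_{ij}$
meeting $U$ would lie in $U$, as it misses $\T'$, and then $a_j'\in U$, which is
impossible. Hence $U\cap Y'=\varnothing$.
\end{rk}

\section{Changing the generators}\label{S:fold}

The next result is not used in the proof of Theorem~\ref{T:main}. It shows that the
theorem applies to every group $\Gamma$. The folding procedure is
Yelton's~\cite{Yel23}.

\begin{prop}\label{P:fold}
Let $\T$ be in good position. One can replace each pair $(a_j,b_j)$ by a
$\Gamma$-translate so that the resulting set is fold-free and defines the same
group. After renumbering the pairs and changing the coordinate, it is also
normalized.
\end{prop}

\begin{proof}
For $j\ne k$ let
\[
 h_{jk}=v(a_j-b_j)+v(a_k-b_k)-v(a_j-a_k)-v(b_j-b_k),
\]
where terms involving $\infty$ are omitted. This is the valuation of a cross ratio,
so we may compute it in any coordinate $u_i$. There
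$h_{ij}=v(a_j-b_j)-v(a_j)$, which is positive by Lemma~\ref{L:F1}. For $j,k\ne i$,
both subtracted terms in $h_{jk}$ equal $\min\{v(a_j),v(a_k)\}$ if
$D_{ij}\ne D_{ik}$, and both are larger otherwise.

Suppose that an $i$-class $D$ and its image $s_iD$ both meet $\T$. Apply $s_i$ to all
pairs in $D$. This conjugates some generators by $s_i$, so it gives another free
product decomposition of $\Gamma$. The new pairs are disjoint, since two distinct
involutions with a common fixed point have a parabolic product, whose powers
accumulate at the identity. The number $h_{jk}$ can change only if $j,k\ne i$ and
exactly one of the two pairs moves. These pairs were in different $i$-classes, so
$h_{jk}$ does not increase, and it decreases if the unmoved pair lies in $s_iD$.
Thus the positive integer $\sum h_{jk}$ decreases. After finitely many steps the set
is fold-free.

Now renumber so that $h_{0g}$ is maximal. If $D_{ij}\ne D_{ik}$, then
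$h_{jk}\ge h_{ij}+h_{ik}>h_{ik}$. Taking $\{i,k\}=\{0,g\}$ shows that $X_0$ and $X_g$
are single classes. Move $a_0,a_g,b_g$ to $0,1,\infty$. Then $X_g=\m$ and
$X_0=\{x:|x|>|b_0|\}\cup\{\infty\}$, so the set is normalized.
\end{proof}

\section{Numerical examples}

Both examples are over $\Q_5$ and satisfy all hypotheses of
\cite[Theorem~5.1]{KMMP}, including the standing assumptions. The arithmetic is
exact.

\begin{ex}\label{E:g3}
We show that \eqref{eq:pi2} and the congruence $F(z)\equiv P_t(z)\bmod\pi^t$ can both
fail in weak Kadziela position. Start with the normalized set
\[
 \T^*=\{0,250;\ 25,75;\ 5,30;\ 1,\infty\},
\]
and call its involutions $s_0,s_1,\sigma,s_3$. In this example $D_{ij}$, $X_i$ and
$Y_i$ refer to $\T^*$. For $i\ne1$ the set $X_i$ is a single class. The coordinate
$u_1=(x-25)/(x-75)$ has residue $2$ at $0,250$ and residue $1$ at $5,30,1,\infty$. So
$\T^*$ is fold-free. By \eqref{eq:lead}, the values of $F$ at $250,25,75,5,30$ have
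valuations $3,2,2,1,1$, so the branch points are in Kadziela position. Moreover
$F(5)\equiv-10\bmod25$.

We have $s_1s_0x=(175x+9375)/(3x+250)$. Put $w=(s_1s_0)^2$, and replace $\sigma$ by
$s_2=w\sigma w^{-1}$, whose fixed points are
\[
 a_2=w(5)=\frac{34225}{776},\qquad b_2=w(30)=\frac{45975}{1031}.
\]
The set $\T=\{0,250;\,25,75;\,a_2,b_2;\,1,\infty\}$ is in good position, with the same
$\Gamma$ and the same $F$. We have $a_2\equiv b_2\equiv100\bmod125$. The numbers
$r_0,r_1,r_2$ have valuations $3,2,8$, and $v(c_i-c_j)=2$ for all $i\ne j$. Hence
$d_{10}=d_{12}=1$ and all other $d_{ij}$ are less than $1$. So $\T$ is in weak
Kadziela position.

For $s\in\{s_0,s_1\}$, invariance of the cross ratio gives
$f_\gamma(sx)=f_{s\gamma}(x)/f_{s\gamma}(s\infty)$, so $F(sx)=F(x)/F(s\infty)$. Taking
$x=250$ or $x=25$, respectively, shows that $F(s\infty)=1$. Thus $F(\T)=F(\T^*)$, and
for $z=a_2$ we get
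\[
 F(z)=F(5)\equiv-10\bmod25 .
\]
The right side of \eqref{eq:pi2} is $0$ modulo $25$, because $v(z)=2$ and both factors
of the product are integral. So \eqref{eq:pi2} fails for $\T$.

Next we compute $v(P_3(z))$ for the generators $s_0,s_1,s_2,s_3$. Let
$\ell(\gamma)\le3$. Suppose first that $\gamma$ involves $s_2$, and rewrite it as a
reduced word $\alpha\beta$ in $s_0,s_1,\sigma,s_3$, where $\beta$ starts at the first
$\sigma$. Then $\beta$ has length at least~2, since two letters cannot cancel
$w^{-1}$. The points $\alpha^{-1}z=\alpha^{-1}w(5)$ and $\alpha^{-1}\infty$ lie outside
$Y_2$ by \eqref{eq:X}. So Proposition~\ref{P:nested} for $\T^*$ gives
\[
 f_\gamma(z)=f_\beta(\alpha^{-1}z)/f_\beta(\alpha^{-1}\infty)\approx1 .
\]
Suppose next that $\gamma$ does not involve $s_2$ and begins with
$s_is_j\ne s_1s_0$. Then $f_\gamma(z)\approx1$ again, since $z$ lies in $s_1D_{10}$,
which is disjoint from $s_iD_{ij}$. Seven words remain:
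\[
\begin{array}{c|cc|cc}
 \gamma&\gamma0&\gamma1&v(z-\gamma0)&v(z-\gamma1)\\\hline
 1&0&1&2&0\\
 s_0&0&-125/124&2&2\\
 s_3&2&1&0&0\\
 s_1&75/2&1825/49&3&2\\
 s_1s_0&75/2&9550/253&3&4\\
 s_1s_0s_1&1275/29&31150/709&5&4\\
 s_1s_0s_3&9725/256&9550/253&4&4
\end{array}
\]
Hence $v(P_3(z))=3$, whereas $v(F(z))=1$. So the truncation bound fails for $t=3$.

The row $\gamma=s_1s_0$ locates the gap in the earlier proof. It gives
$v(f_\gamma(z)-1)=-1$, while \cite[Proposition~5.4]{KMMP} asserts that this valuation
is at least $1$.
\end{ex}

\begin{ex}\label{E:g2}
Unrestricted rounding fails even for $g=2$ in strong Kadziela position. Let
\[
 \T=\Bigl\{0,25;\ \frac{30}{31},\frac{65}{63};\ 1,\infty\Bigr\}.
\]
Here $v(r_0)=2$, $v(r_1)=3$ and $v(c_0-c_1)=1$, so the position is strong. By
Corollary~\ref{C:strong}, $F(\T)$ is in Kadziela position. Both $a_1$ and $b_1$ reduce
to $5$ modulo $5^3$. But $s_1(1)=5$, and $5\notin\Gamma0$ since $0$ and $1$ lie in
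distinct orbits. Thus $P_3(a_1\bmod5^3)=P_3(5)=\infty$. If the generators are rounded
as well, then the two fixed points of $s_1$ coincide and no longer define an
involution.
\end{ex}

\end{document}
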